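\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qe}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
\title[Minimal hypersurfaces with large first Betti number]{A direct construction of minimal hypersurfaces with large first Betti number on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ko's theorem on $(SO(n-1)\times\mathbb{D}_{g+1})$-invariant embedded minimal hypersurfaces of $\bS^{n+1}$ with large first Betti number. In place of equivariant min-max theory, we apply the contraction mapping principle to one explicit hypersurface. The proof works for every $n\ge3$, rather than for $3\le n\le 6$. It gives the diffeomorphism type $\#^{2g}(S^1\times S^{n-1})$ for all large $g$, and it identifies the limit as $g\to\infty$ in every dimension.
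\end{abstract}
\maketitle

\section{Introduction}
Which closed manifolds embed as minimal hypersurfaces of the round sphere $\bS^{n+1}$? For $n=2$, Lawson \cite{La} realized every orientable surface. For $n\ge3$ the list is short. Most examples are isoparametric or come from a reduction to an ODE in the spirit of Hsiang-Lawson \cite{HL} (see \cite{FT} and \cite{LW} for recent ones). In $\bS^4$, Kapouleas-Zou \cite{KZ} obtained connected sums of $S^1\times S^2$ by doubling the equator, and Wang \cite{W} obtained circle bundles over surfaces. In 1993 Hsiang raised the following problem (see \cite[Question 1.2]{Ko}).

\begin{qe}
Does every connected sum of products of spheres occur as a closed embedded minimal hypersurface of a round sphere?
\end{qe}

Pitts-Rubinstein \cite{PR} sketched a min-max construction for connected sums of many copies of $S^1\times S^{n-1}$. Ko \cite{Ko} carried it out for $4\le n+1\le7$. His proof extends the Almgren-Simon and Meeks-Simon-Yau regularity theory to singular orbits, builds an equivariant Simon-Smith theory on it, and then recovers the topology of the min-max limit. Wang-Wang-Zhou \cite{WWZ} developed such a min-max theory for more general actions. We show that the theorem on spheres can be proved with Schauder estimates, Liouville's theorem and the contraction mapping principle.

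\subsection{Main Results}
Write points of $\bS^{n+1}$ as $(x,y)\in\R^3\times\R^{n-1}$, and let $O(n-1)$ act on $y$. The dihedral group $\mathbb{D}_m$ acts on $x$. It is generated by the rotation through $2\pi/m$ about the $x_3$-axis and the half-turn about the $x_1$-axis. Consider the equator and the Clifford hypersurface
\[
E=\{x_3=0\},\qquad T=\{|x|^2=2/n\}=\sqrt{\tfrac2n}\,\bS^2\times\sqrt{\tfrac{n-2}n}\,\bS^{n-2}.
\]

\begin{thm}\label{main}
Let $n\ge3$. For each $g\ge1$ there is a smooth closed embedded minimal hypersurface $\Sigma_g\subset\bS^{n+1}$, invariant under $O(n-1)\times\mathbb{D}_{g+1}$ and with $b_1(\Sigma_g)\ge2g$, such that:
\begin{enumerate}
\item for all sufficiently large $g$, $\Sigma_g$ is diffeomorphic to $\#^{2g}(S^1\times S^{n-1})$;
\item as $g\to\infty$, $\Sigma_g$ converges to $E\cup T$ with multiplicity one, as varifolds and smoothly away from $E\cap T$.
\end{enumerate}
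\end{thm}

This contains Ko's main existence theorem \cite[Theorem 1.8]{Ko}. That theorem assumes $n+1\le7$, allows the second type $\#^{2g+2}(S^1\times S^{n-1})$ when $n+1=4,7$, and leaves the limit undetermined when $n+1=7$. The index bound \cite[Corollary 1.9]{Ko} extends as well.

\begin{cor}\label{index}
For all $n\ge3$ and $g\ge1$, we have $\operatorname{Index}(\Sigma_g)\ge\frac{4g}{(n+1)(n+2)}+n+2$.
\end{cor}

\begin{rmk}
Ko's general regularity and min-max theorems \cite[Theorems 1.3--1.5]{Ko} are neither used nor reproved here, and we do not claim that $\Sigma_g$ is his min-max hypersurface. For small $g$, where his theorem prescribes no topology, our $\Sigma_g$ is a later member of the sequence. The min-max examples have the additional property that their quotient has genus exactly $g$ for small $g$ too \cite[Lemma 7.5]{Ko}.
\end{rmk}

\subsection{Outline of the proof}
Put $m=g+1$. We replace a neighborhood of $E\cap T$ by $m$ periods of Scherk's surface times $\bS^{n-2}$ and rescale by $m$. We then solve the minimal graph equation $H+Lu+Q(u)=0$, where $H$ is the mean curvature, $L$ is the Jacobi operator and $Q$ is the nonlinear remainder. All of this takes place on a smooth closed hypersurface, so the singular orbits need no attention.

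Translation of Scherk's surface normal to $T$ gives an approximate kernel of $L$. Since $T$ has no $O(n-1)$-invariant Jacobi field, $L$ is nevertheless invertible on equivariant functions, with $\|L^{-1}\|\le Cm$. The contraction principle therefore applies as soon as $L^{-1}H=o(1/m)$. Two observations give this. First, without changing the area of invariant hypersurfaces, we change the metric so that both $E$ and $T$ are totally geodesic. This gives $H=O(m^{-2})$. Second, the leading term of $H$ is orthogonal to the approximate kernel by parity. A single compactness argument, Proposition \ref{key}, then yields both estimates on $L^{-1}$.

\subsection{Relation to earlier gluing constructions}
Desingularization by Scherk surfaces is due to Traizet \cite{Tr} and Kapouleas \cite{Ka}. The closest constructions are the self-shrinkers of Kapouleas-Kleene-M{\o}ller \cite{KKM} and Nguyen \cite{Ng}, which desingularize a sphere and a plane in $\R^3$. In the orbit space our configuration, its dihedral symmetry and the approximate kernel are the same as theirs. They compensate for the kernel with a family of unbalanced initial surfaces, and patch together solutions of the linear problem on the pieces. The two observations above let us omit both steps. Our metric is a smooth lift of a truncation of the Hsiang-Lawson metric \cite{HL}. Proving uniform linear estimates by contradiction is a standard device (see, for example, \cite{MP}), and the last step of Proposition \ref{key} is the Liouville argument of Berestycki-Caffarelli-Nirenberg \cite{BCN}.

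\subsection{Organization}
Section 2 defines the metric and the initial hypersurfaces and estimates the errors. Section 3 inverts the Jacobi operator. Section 4 solves the nonlinear equation and determines the topology.

\section{Initial hypersurfaces}
In this section we construct the approximate solutions. Throughout, $m$ is a large integer, and constants are independent of $m$.

\subsection{A metric with the same invariant minimal hypersurfaces}
Write
\[
x=\sin\theta\,(\cos t\cos\phi,\ \cos t\sin\phi,\ \sin t),\qquad |y|=\cos\theta,\qquad 0\le\theta\le\pi/2 .
\]
Thus $t$ is the latitude on $\bS^2$, and $T=\{\theta=\theta_0\}$ with $\sin^2\theta_0=2/n$. Fix a smooth function $\lambda(\theta)>0$ that equals $1$ near $0$ and $\pi/2$ and equals $\frac n2(\cos\theta/\cos\theta_0)^{n-2}$ near $\theta_0$. Set
\[
h=\lambda\,(d\theta^2+\sin^2\theta\,g_{\bS^2})+\lambda^{-2/(n-2)}\cos^2\theta\,g_{\bS^{n-2}} .
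\]
This is the round metric where $\lambda=1$, so it is a smooth $O(3)\times O(n-1)$-invariant metric on $\bS^{n+1}$.

\begin{lem}\label{metric}
\begin{enumerate}
\item A closed $O(n-1)$-invariant hypersurface that is minimal for $h$ is minimal for the round metric.
\item Let $s$ be the signed $h$-distance to $T$, increasing with $\theta$. Near $T$,
\begin{equation}\label{product}
h=ds^2+a(s)^2g_{\bS^2}+c^2g_{\bS^{n-2}},\qquad a(s)=1-s^2+O(s^3),
\end{equation}
where $c$ is a constant.
\item $E$ and $T$ are totally geodesic for $h$. On $O(n-1)$-invariant functions the Jacobi operator of $T$ is $J=\Delta_{\bS^2}+4$, which is invertible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Where $y\neq0$, the tangent space of an invariant hypersurface is the orthogonal sum of the tangent space of the orbit and a $2$-plane. Passing to $h$ multiplies their volume elements by $\lambda^{-1}$ and $\lambda$. So invariant hypersurfaces have the same area in both metrics. Now vary an $h$-minimal one along its round mean curvature vector $\vec H$, which is invariant. The first variation formula gives $\int|\vec H|^2=0$.

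(2) Near $\theta_0$ the last coefficient of $h$ is constant, and
\[
\log a^2=2\log\sin\theta+(n-2)\log\cos\theta+\text{const}.
\]
At $\theta_0$ this function and its first two $\theta$-derivatives equal $0$, $0$ and $-2n$, while $(ds/d\theta)^2=n/2$. Hence $\log a^2=-2s^2+O(s^3)$.

(3) $E$ is the fixed set of an isometric reflection. Along $T$ we have $a'=0$ and $\operatorname{Ric}(\partial_s,\partial_s)=-2a''/a=4$. The eigenvalues $l(l+1)$ of $-\Delta_{\bS^2}$ are all different from $4$.
\end{proof}

\subsection{Inserting Scherk's surface}
Scherk's minimal surface is
\[
\mathcal S=\{\sinh X\sinh Y=\sin Z\}\subset\R^2\times(\R/2\pi\mathbb Z).
\]
It is connected and has unit normal $(\tanh Y,\ \tanh X,\ -\cos Z\sech X\sech Y)$. In particular $\tanh Y$ is a Jacobi field on $\mathcal S$, and $|\nabla^{\mathcal S}Y|=\sech X>0$.

Fix $0<\delta<1/3$ such that \eqref{product} holds for $|s|\le3\delta$. Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\delta,\delta]$ and is supported in $(-2\delta,2\delta)$. Put
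\[
U=\{|s|<3\delta,\ |t|<3\delta\},\qquad (X,Y,Z)=(ms,mt,m\phi).
\]
The \emph{initial hypersurface} $M_m$ equals $E\cup T$ outside $U$, and in $U$ it is given by
\begin{equation}\label{initial}
\sinh X\sinh Y-\chi(s)\chi(t)\sin Z=0 .
\end{equation}
Let $r=\max(|X|,|Y|)$ in $U$ and $r=3\delta m$ outside $U$. Since $\sinh1>1$, equation \eqref{initial} forces $|X|<1$ where $|Y|\ge1$. There it reads
\begin{equation}\label{wing}
X=\arsinh\big(\chi(Y/m)\sin Z/\sinh Y\big).
\end{equation}
The right side and all its derivatives are $O(e^{-r})$. The same holds with $X$ and $Y$ exchanged. Thus $M_m$ is a smooth closed embedded hypersurface. It consists of the \emph{core} $\{r\le1\}$, two \emph{$T$-wings}, which are graphs over $T\cap\{\pm t\ge1/m\}$, and two \emph{$E$-wings}, which are graphs over parts of $E$ on either side of $T$.

The group $G=O(n-1)\times\mathbb{D}_m$ preserves $M_m$. Let $\nu$ be the unit normal that points, in $U$, to the side where the left side of \eqref{initial} is positive. It is preserved by $O(n-1)$ and by the rotations $\phi\mapsto\phi+2\pi j/m$. It is reversed by the half-turns $(t,\phi)\mapsto(-t,2\pi j/m-\phi)$. We call a function $u$ on $M_m$ \emph{equivariant} if $u\nu$ is $G$-invariant. Such a function vanishes at the fixed points of these half-turns:
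\begin{equation}\label{axes}
u=0\quad\text{on }\{x_3=0,\ \sin m\phi=0\}\subset M_m .
\end{equation}

From now on all geometric quantities, including $\nu$, refer to the metric $h_m=m^2h$. Define the weight
\[
w=e^{-r/2}+1/m .
\]
Since $r$ is uniformly Lipschitz, the values of $w$ on any unit ball are comparable. On ambient balls of any fixed radius centered at $p\in M_m$, and in every $C^k$ norm, the geometry is as follows.
\begin{enumerate}
\item[(a)] If $r(p)$ stays bounded, then $(h_m,M_m)$ subconverges to the Euclidean metric and the product of the periodic Scherk surface with $\R^{n-2}$.
\item[(b)] If $r(p)$ is large, then in suitable coordinates $(h_m,M_m)$ is within $O(w(p))$ of the Euclidean metric and a hyperplane. Indeed $(h_m,E)$ and $(h_m,T)$ are within $O(1/m)$ of this model, and \eqref{wing} is $O(e^{-r})$.
\end{enumerate}
In particular $M_m$ has uniformly bounded geometry and a tubular neighborhood of uniform radius. Let $H$ be its mean curvature and $L=\Delta+|A|^2+\operatorname{Ric}(\nu,\nu)$ its Jacobi operator. Then $H$ is equivariant, and $L$ preserves equivariance. Fix $\alpha\in(0,1)$ and set
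\[
\|u\|=\sup_{p\in M_m}\|u\|_{C^{2,\alpha}(B_1(p))},\qquad \|f\|_w=\sup_{p\in M_m}w(p)^{-1}\|f\|_{C^{0,\alpha}(B_1(p))},
\]
where $B_R(p)$ is the intrinsic ball. As $w\le2$, the interior Schauder estimates give
\begin{equation}\label{schauder}
\|u\|\le C(\sup|u|+\|Lu\|_w).
\end{equation}

Let $\mu$ be the area measure of $M_m$ divided by $m\,(mc)^{n-2}|\bS^{n-2}|$. In $U$ this normalization removes the factor $\bS^{n-2}$ and counts one period in $Z$. Hence
\begin{equation}\label{measure}
\mu(U\cap\{j\le r\le j+1\})\le C\quad\text{for all }j\ge0 .
\end{equation}
For $O(n-1)$-invariant integrands on the $T$-wings we have $d\mu=(1+O(e^{-r}))\,m\,d\omega$, where $d\omega$ is the area element of $\bS^2$.

\subsection{Error estimates}
The approximate kernel is spanned by $\psi=h_m(\nu,\partial_X)$. This function is defined for $|s|<3\delta$ and vanishes for $|s|\ge2\delta$, so we extend it by zero. It is smooth and equivariant. Outside $U$ it equals $\pm1$ on $T$ and $0$ on $E$.

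\begin{lem}\label{errors}
\begin{enumerate}
\item $H$ vanishes outside $U$, and $|H|+|\nabla H|\le Cm^{-2}e^{-r/2}$. In particular $\|H\|_w\le Cm^{-2}$.
\item $\int\psi H\,d\mu=o(m^{-2})$.
\item Let $\varphi=\varphi(t)$ be a smooth rotationally symmetric function on $\bS^2$. Then
\[
\mathcal E(\varphi):=m^2L(\psi\varphi)-\psi J\varphi
\]
vanishes outside $U$, and $|\mathcal E(\varphi)|\le Ce^{-r/2}(|\varphi|+m|\varphi'|+|\varphi''|)$ in $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Outside $U$ the claims follow from Lemma \ref{metric}(3). In $U$ the factor $\bS^{n-2}$ splits off isometrically, so we may compute with a surface in the metric
\[
\gamma=dX^2+a(X/m)^2\big(dY^2+\cos^2(Y/m)\,dZ^2\big).
\]
Let $\gamma_0$ be the Euclidean metric. Since $a'(0)=0$, the difference $\gamma-\gamma_0$ and all its derivatives are $O(m^{-2}(1+r)^2)$. We claim that, together with their first derivatives,
\begin{equation}\label{claim}
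H=O(m^{-2}e^{-r/2}),\qquad L\psi-4m^{-2}\psi=O(m^{-2}e^{-r/2}).
\end{equation}
This holds on the core, because $H$ and $L\psi$ vanish on $\mathcal S$ in the metric $\gamma_0$.

On a wing, let $q$ be the graph function, and let $P(\gamma,q)$ denote either $H$ or $L\psi$. It depends smoothly on finitely many derivatives of $\gamma$ and $q$. Therefore
\begin{multline*}
P(\gamma,q)-P(\gamma,0)-P(\gamma_0,q)+P(\gamma_0,0)\\
=\int_0^1\!\!\int_0^1\partial_\sigma\partial_\tau P\big(\gamma_0+\sigma(\gamma-\gamma_0),\tau q\big)\,d\sigma\,d\tau=O(m^{-2}r^2\cdot e^{-r}),
\end{multline*}
and likewise for derivatives. Here $P(\gamma_0,0)=0$. The term $P(\gamma_0,q)$ vanishes for $r\le\delta m$, where the wing lies in $\mathcal S$. For $r\ge\delta m$ it is $O(e^{-r})=O(m^{-2}e^{-r/2})$. The graph of $0$ lies in $T$ or $E$, where $H=0$, $\psi$ is locally constant and $L\psi=4m^{-2}\psi$. On the wing, $\psi$ differs from that constant by $O(e^{-r})$, with derivatives. This proves \eqref{claim}, and hence (1).

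For (2), the map $(X,Y,Z)\mapsto(-X,Y,-Z)$ preserves $M_m\cap U$ and $r$, exchanges the two sides of $M_m$, and reverses $\partial_X$. If $a(s)$ is replaced by $1-s^2$, this map is an isometry. Then $\psi$ is even and $H$ is odd, so $\psi H$ has integral zero over $\{r\le R\}$. For fixed $R$, the replacement changes $\gamma$ by $O(m^{-3})$ in $C^1$ on that set. Using (1) and \eqref{measure} on $\{r\ge R\}$, we get
\[
m^2\Big|\int\psi H\,d\mu\Big|\le C(R)\,m^{-1}+Ce^{-R/2}.
\]
Let $m\to\infty$ and then $R\to\infty$.

For (3), write
\[
\mathcal E(\varphi)=\varphi\,(m^2L\psi-4\psi)+2m^2\langle\nabla\psi,\nabla\varphi\rangle+\psi\,(m^2\Delta\varphi-\Delta_{\bS^2}\varphi),
\]
and recall that $t=Y/m$. The first term is bounded by \eqref{claim}, and the second by $|\nabla\psi|\le Ce^{-r}$. The third is at most $Ce^{-r}(m|\varphi'|+|\varphi''|)$. On a $T$-wing this is because the induced metric differs from that of $T$ by $O(e^{-r})$ in $C^1$. Elsewhere it is because $|\psi|\le Ce^{-r}$.
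\end{proof}

\section{Inverting the Jacobi operator}
In this section we prove the two estimates on $L^{-1}$. Both follow from the next statement.

\begin{prop}\label{key}
Fix $\kappa\in\R$ and let $m\to\infty$ along a sequence. Suppose that $u_m$ are equivariant functions on $M_m$ with
\[
\|u_m\|\le C,\qquad Lu_m=f_m+\kappa mH,\qquad \|f_m\|_w=o(1/m).
\]
Then $\|u_m\|\to0$.
\end{prop}
\begin{proof}
By Lemma \ref{errors}(1), $\|Lu_m\|_w\to0$. By \eqref{schauder} it suffices to show that if $p_m\in M_m$ and $u_m(p_m)\to\ell$ along a subsequence, then $\ell=0$. We pass to further subsequences freely.

Suppose first that $r(p_m)\to\infty$. By (b), the functions $u_m$ centered at $p_m$ subconverge to a bounded harmonic function on $\R^n$, which is constant. Thus
\begin{equation}\label{flat}
\sup_{B_R(p_m)}|u_m-\ell|\to0\quad\text{for every }R .
\end{equation}

\emph{Case 1: $r(p_m)\to\infty$ and $p_m$ lies on an $E$-wing.} Moving along the wing and changing $\phi$ by at most $\pi/m$, we reach the set \eqref{axes} within a bounded distance. So $\ell=0$ by \eqref{flat}.

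\emph{Case 2: $r(p_m)\to\infty$ and $p_m$ lies on a $T$-wing.} We test the equation against a smoothed Green's function of $J$. After a half-turn we may assume $t_m:=t(p_m)>0$. Then $mt_m\ge r(p_m)\to\infty$, and $\psi\to1$ near $p_m$. Consider the two bands
\[
I_m=\{t_m-1/m<|t|<t_m\}\subset\bS^2 .
\]
Every point of the $T$-wings over $I_m$ has a $G$-image within a bounded distance of $p_m$. Since $\psi u_m$ is $G$-invariant, \eqref{flat} shows that $\psi u_m\to\ell$ uniformly over $I_m$.

By rescaling a fixed bump function, choose a smooth even function $k_m(t)\ge0$ supported in $I_m$, with $\int_{\bS^2}k_m\,d\omega=1$ and with $k_m\le Cm$ for $|t|\le3\delta$. Then
\begin{equation}\label{mean}
\frac1m\int u_m\psi k_m\,d\mu\to\ell .
\end{equation}
Let $\varphi_m=J^{-1}k_m$. By uniqueness it is an even function of $t$ alone. The operator $J^{-1}$ is symmetric and bounded on $L^\infty(\bS^2)$, so by duality $\|\varphi_m\|_{L^1(\bS^2)}\le C$. Integrating $J\varphi_m=k_m$ from the equator gives
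\[
\cos t\;\varphi_m'(t)=\int_0^t(k_m-4\varphi_m)(\tau)\cos\tau\,d\tau .
\]
Together with the $L^1$ bound, this yields successively
\begin{equation}\label{green}
|\varphi_m'|\le C,\qquad|\varphi_m|\le C,\qquad|\varphi_m''|\le C(1+k_m)\qquad\text{for }|t|\le3\delta .
\end{equation}
By Lemma \ref{errors}(3), it follows that $|\mathcal E(\varphi_m)|\le Cme^{-r/2}$ in $U$. There is a better bound at points of $U$ with $r\le mt_m-1$. At such a point $k_m$ vanishes between $0$ and $t$, so $|\varphi_m''|\le C$ and $m|\varphi_m'|\le Cm|t|\le Cr$. Hence $|\mathcal E(\varphi_m)|\le C(1+r)e^{-r/2}$ there. By \eqref{measure},
\begin{equation}\label{small}
\int|\mathcal E(\varphi_m)|\,d\mu\le C+Cme^{-mt_m/2}=o(m).
\end{equation}

Since $L$ is symmetric on the closed manifold $M_m$, we have
\begin{equation}\label{identity}
\frac1m\int u_m\big(\psi k_m+\mathcal E(\varphi_m)\big)d\mu
=m\int\psi\varphi_mf_m\,d\mu+\kappa m^2\int\psi\varphi_mH\,d\mu .
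\end{equation}
The left side tends to $\ell$, by \eqref{mean} and \eqref{small}. For the right side, note that $\int w|\psi\varphi_m|\,d\mu\le C$. In $U$ this follows from \eqref{green} and \eqref{measure}. Outside $U$, the function $\psi$ is supported on $T$, where $w\,d\mu\le C\,d\omega$, and we use the $L^1$ bound. So the first term on the right is $O(m\|f_m\|_w)=o(1)$. For the second term, \eqref{green} gives $|\varphi_m-\varphi_m(0)|\le Cr/m$ in $U$. By Lemma \ref{errors}(1) and (2),
\[
m^2\int\psi\varphi_mH\,d\mu=\varphi_m(0)\,m^2\int\psi H\,d\mu+O(1/m)=o(1).
\]
Thus \eqref{identity} gives $\ell=0$.

\emph{Case 3: $r(p_m)$ is bounded.} Regard $u_m$ as a function on $\mathcal S\cap\{r\le\delta m\}$. A subsequence converges in $C^2_{\mathrm{loc}}$ to a bounded Jacobi field $u$ on $\mathcal S$, and it suffices to show $u=0$. By Cases 1 and 2 and a diagonal argument, $u\to0$ as $r\to\infty$. By \eqref{axes}, $u$ vanishes on $\mathcal S\cap\{Y=0\}$. This is the zero set of the Jacobi field $\psi_0=\tanh Y$, and $\nabla\psi_0\ne0$ there. Hence $v=u/\psi_0$ is smooth and satisfies $\operatorname{div}(\psi_0^2\nabla v)=0$.

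Let $\eta$ be a cutoff equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$, with $|\nabla\eta|\le C/R$. Testing against $\eta^2v$ and using the linear area growth of $\mathcal S$, we find
\[
\int_{\mathcal S}\eta^2\psi_0^2|\nabla v|^2\le4\int_{\mathcal S}u^2|\nabla\eta|^2\le C/R .
\]
So $v$ is constant. Letting $Y\to\infty$ shows that $v=0$.
\end{proof}

\begin{cor}\label{inverse}
For large $m$, $L$ is an isomorphism from equivariant $C^{2,\alpha}$ functions to equivariant $C^{0,\alpha}$ functions, and
\[
\|L^{-1}f\|\le Cm\|f\|_w,\qquad\|L^{-1}H\|=o(1/m).
\]
\end{cor}
\begin{proof}
Suppose that no estimate $\|u\|\le Cm\|Lu\|_w$ holds for all large $m$. Then along a sequence there are equivariant $u_m$ with $\|u_m\|=1$ and $\|Lu_m\|_w=o(1/m)$. This contradicts Proposition \ref{key} with $\kappa=0$. So the estimate holds, and $L$ is injective on equivariant functions. It is a compact perturbation of the isomorphism $\Delta-1$ between the same spaces, hence it is also surjective.

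Now $u_m=mL^{-1}H$ satisfies $\|u_m\|\le Cm^2\|H\|_w\le C$. Proposition \ref{key} with $\kappa=1$ and $f_m=0$ gives $\|u_m\|\to0$.
\end{proof}

\section{Minimal hypersurfaces with large first Betti number}
In this section we perturb $M_m$ to a minimal hypersurface and prove the main results.

\subsection{Solving the minimal hypersurface equation}
\begin{prop}\label{solve}
For large $m$ there is a smooth equivariant function $u$ with $\|u\|=o(1/m)$ whose normal graph $\Gamma_m=\{\exp_p(u(p)\nu(p)):p\in M_m\}$ is embedded, $G$-invariant and minimal in the round sphere.
\end{prop}
\begin{proof}
With the appropriate sign convention, the mean curvature of the graph of a small function $u$ is
\[
\Phi(p,j_u)=H+Lu+Q(u),\qquad j_u=(u,\nabla u,\nabla^2u),
\]
where $Q$ is the Taylor remainder. It is equivariant if $u$ is. By (a) and (b), $\Phi(p,j)$ is smooth for small $j$, with bounds independent of $m$.

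For a Euclidean hyperplane, $\Phi$ is odd in $j$, so its Hessian in $j$ vanishes at $j=0$. By (b), it follows that $D_j^2\Phi(\cdot,0)=O(w(p))$ in $C^1(B_1(p))$. (Where $r(p)$ is bounded this is trivial.) If $\|u\|\le1/m$, then $w\ge1/m$ gives
\[
\|D^2_j\Phi(\cdot,j_u)\|_{C^{0,\alpha}(B_1(p))}\le C(w(p)+\|u\|)\le Cw(p).
\]
By Taylor's formula,
\[
\|Q(u)-Q(v)\|_w\le C(\|u\|+\|v\|)\,\|u-v\|\qquad\text{for }\|u\|,\|v\|\le1/m .
\]
Put $\rho_m=2\|L^{-1}H\|$, which is $o(1/m)$ by Corollary \ref{inverse}. On the ball of equivariant functions with $\|u\|\le\rho_m$, the map
\[
u\mapsto-L^{-1}(H+Q(u))
\]
has Lipschitz constant at most $Cm\rho_m$. This is less than $1/2$ for large $m$. The image of $0$ has norm $\rho_m/2$, so the map sends the ball to itself and has a fixed point $u$.

The graph of $u$ is $G$-invariant and $h$-minimal, and it is smooth by elliptic regularity. It is embedded because $M_m$ has a tubular neighborhood of uniform radius. By Lemma \ref{metric}(1) it is minimal for the round metric.
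\end{proof}

\subsection{Determining the topology}
\begin{lem}\label{topology}
$M_m$, and hence $\Gamma_m$, is diffeomorphic to $\#^{2(m-1)}(S^1\times S^{n-1})$.
\end{lem}
\begin{proof}
Let $F$ be the image of $M_m$ in the closed unit ball of $\R^3$ under $(x,y)\mapsto x$. It is a smooth two-sided surface, and near its one boundary circle it agrees with the equatorial disk. The region
\[
\{|X|\le1,\ |Y|\le1,\ |\sinh X\sinh Y|\le1\}
\]
is a square with its four corners cut off. The surface $\mathcal S\cap\{r\le1\}$ consists of two copies of this region, $\cos Z\ge0$ and $\cos Z\le0$, glued along the four cuts. It therefore has Euler characteristic $-2$. The core of $F$ is an $m$-fold cover of it, and is connected because each boundary circle has connected preimage. The wings add three disks and an annulus. So $F$ is connected and orientable, with Euler characteristic $3-2m$ and genus $m-1$.

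Choose a Morse function $\beta$ on $F$ that equals $|x|^2$ near $\partial F$ and is less than $1$ in the interior, and whose critical points are one minimum and $2(m-1)$ saddles. Multiplying $y$ by the smooth positive function $\sqrt{(1-\beta)/(1-|x|^2)}$ identifies $M_m$ with the level set $\{\beta+|y|^2=1\}$ in $F\times\R^{n-1}$. The function $\beta+|y|^2$ has the same critical points and indices as $\beta$. Hence $M_m$ bounds an orientable $(n+1)$-manifold made of one $0$-handle and $2(m-1)$ one-handles. The boundary of such a manifold is $\#^{2(m-1)}(S^1\times S^{n-1})$.
\end{proof}

\subsection{Existence and convergence}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that Proposition \ref{solve} applies for $m\ge m_0$. Given $g\ge1$, let $m$ be the least multiple of $g+1$ with $m\ge m_0$, and set $\Sigma_g=\Gamma_m$. Since $\mathbb{D}_{g+1}\subset\mathbb{D}_m$, this hypersurface has the required symmetry. By Lemma \ref{topology}, $b_1(\Sigma_g)=2(m-1)\ge2g$. For $g\ge m_0-1$ we have $m=g+1$, which gives (1).

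For (2), we measure in the fixed metric $h$. Then $\Gamma_m$ is the graph over $M_m$ of $u/m$, whose $C^2$ norm is at most $Cm\|u\|=o(1)$. By \eqref{wing}, $M_m$ converges smoothly to $E\cup T$ with multiplicity one away from $E\cap T$. So does $\Gamma_m$, first in $C^2$ and then smoothly by elliptic regularity. By \eqref{measure}, the part of $\Gamma_m$ over $\{|s|,|t|\le\varepsilon\}$ has area at most $C(\varepsilon+1/m)$. Thus no area concentrates on $E\cap T$, and varifold convergence follows.
\end{proof}

\subsection{Morse index bound}
\begin{proof}[Proof of Corollary \ref{index}]
We argue as in \cite{Ko}. Savo \cite{Sa} proved that a closed orientable minimal hypersurface $\Sigma\subset\bS^{n+1}$ with $b_1(\Sigma)\ge1$ has index at least $\frac{2b_1(\Sigma)}{(n+1)(n+2)}+n+2$. Apply this with $b_1(\Sigma_g)\ge2g$.
\end{proof}

\end{document}
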